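# Probing New Physics in Leptonic $B_c$ Decays at Order $\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the order-$\alpha$ correction to $B_c^-\to\ell^-\bar\nu(\gamma)$ for the most general dimension-six interaction, at leading order in nonrelativistic QCD. The result is given in closed form, with the full lepton-mass dependence and for any cut on the photon energy. The structure-dependent terms need no hadronic input beyond the decay constant and the quark mass ratio. The tensor coupling now contributes, and charged Higgs or $(V+A)$ effects are no longer a factor common to all leptons. In the standard model the correction to the photon-inclusive $\tau$ width is about $+1.0\%$, apart from a flavor-independent Coulomb shift of the decay constant, which we bound.

**PACS numbers** 13.20.He, 13.40.Ks, 12.60.Fr

---

The $B_c$ meson is the only weakly decaying meson made of two heavy quarks, and its annihilation into leptons is a clean test of the $b\to c$ charged current. Du, Jin and Yang [1] proposed it as a probe of new physics. They showed that a charged Higgs boson or a $(V+A)$ admixture multiplies the standard model (SM) width by a factor independent of the lepton mass. The decay has since become a standard constraint on $b\to c\tau\nu$ interactions [2], and its measurement is being studied for LHCb and FCC-ee [3]. There are two reasons to go beyond the lowest order in $\alpha$:

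• The lowest-order width depends on only one combination of five couplings. Real and virtual photons are sensitive to other combinations, including the tensor coupling.

•• For $B_u$, the photon exchange that resolves the meson involves new hadronic functions [4,5]. For $B_c$ both constituents are heavy, so this exchange can be calculated.

With $\langle0|\bar c\gamma_\mu\gamma_5b|B_c(P)\rangle=-ifP_\mu$, meson mass $M$ and lepton mass $m$, the lowest-order SM width is

$$\Gamma_0=\frac{G_F^2}{8\pi}|V_{cb}|^2Mf^2m^2(1-\rho)^2,\qquad \rho=\frac{m^2}{M^2}.\tag{1}$$

Braaten and Fleming [6] factorized $f$ in nonrelativistic QCD (NRQCD) [7]. The SM radiative decay was calculated in Ref. [8], and its QCD and relativistic corrections in Ref. [9]. The closest earlier work is that of Chang, Lü, Wang and Zong [10], who combined virtual and real photons in the SM and gave the total widths numerically. Beyond the SM, the electromagnetic running of the couplings is known [11], including the tensor–pseudoscalar mixing noted by Voloshin [12]. The matrix elements, however, are still taken at lowest order in $\alpha$ [2,13]. We know of no calculation of the complete order-$\alpha$ terms for non-standard operators, nor of a closed form in the SM.

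We assume NRQCD factorization and calculate the order-$\alpha$ terms at leading order in $\alpha_s$ and in the quark velocity $v$. The terms of order $\alpha^0$ are exact in QCD. The constant $f$ refers to the physical bound state, whose wave function includes the Coulomb repulsion of $b$ and $\bar c$.

For a left-handed neutrino the general Lagrangian is

$$\begin{aligned}\mathcal L=-\frac{4G_F}{\sqrt2}V_{cb}\Big[&\bar c\gamma^\mu(C_{VL}P_L+C_{VR}P_R)b\;\bar\ell\gamma_\mu P_L\nu+\bar c(C_{SL}P_L+C_{SR}P_R)b\;\bar\ell P_L\nu\\&+C_T\,\bar c\sigma^{\mu\nu}P_Lb\;\bar\ell\sigma_{\mu\nu}P_L\nu\Big].\end{aligned}\tag{2}$$

Couplings to a massless right-handed neutrino add the parity image of our result, without interference. We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$. The evanescent operators are fixed by

$$\begin{aligned}\gamma^\alpha\gamma^\beta\gamma^\mu P_L\otimes\gamma_\alpha\gamma_\beta\gamma_\mu P_L&\to(16-4\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L,\\ \gamma^\mu\gamma^\beta\gamma^\alpha P_R\otimes\gamma_\alpha\gamma_\beta\gamma_\mu P_L&\to(16-4\epsilon)\,\gamma^\mu P_R\otimes\gamma_\mu P_L,\\ \sigma^{\mu\nu}P_R\otimes\sigma_{\mu\nu}P_L&\to0,\\ \gamma^\alpha\gamma^\beta\sigma^{\mu\nu}P_L\otimes\gamma_\alpha\gamma_\beta\sigma_{\mu\nu}P_L&\to-(48-80\epsilon)\,P_L\otimes P_L+\text{tensor}.\end{aligned}\tag{3}$$

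With $G_F$ taken from muon decay, the only nonzero SM coefficient in this scheme is [4,14]

$$C_{VL}(\mu)=1+\frac{\alpha}{2\pi}\left(\ln\frac{M_Z^2}{\mu^2}-\frac{11}{6}\right).\tag{4}$$

Let $\bar m_{b,c}(\mu)$ be the $\overline{\rm MS}$ masses in QCD+QED, and define

$$\varepsilon_P=\frac{M^2(C_{SR}-C_{SL})}{m(\bar m_b+\bar m_c)},\qquad \varepsilon_T=\frac MmC_T,\qquad C_0=C_{VL}-C_{VR}+\varepsilon_P .\tag{5}$$

The known lowest-order width is $\Gamma_0|C_0|^2$. The $b$ and $\bar c$ carry fractions $e_b=\frac13$, $e_c=\frac23$ of the meson charge and fractions $x_i=m_i/(m_b+m_c)$ of its mass. We write $L=-\ln\rho$, $\eta=(1+\rho)/(1-\rho)$ and $L_\mu=\ln(\mu^2/M^2)$.

For the photon-inclusive width we obtain

$$\boxed{\;\frac{\Gamma}{\Gamma_0}=|C_0|^2+\frac{\alpha}{2\pi}\Big[(D+S)\,|C_0|^2+{\rm Re}\,(C_0^*X)+Y\Big]\;}\tag{6}$$

The terms common to all operators are

$$\begin{aligned}D&=3e_be_c\left[2-(x_b-x_c)\ln(x_b/x_c)\right],\\ S&=4-\tfrac52L+2(\eta L-2)\ln(1-\rho)-4\eta\,{\rm Li}_2(1-\rho)+\frac{\Phi_2}{4(1-\rho)^2}.\end{aligned}\tag{7}$$

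The structure-dependent virtual correction is

$$\begin{aligned}X={}&C_{VL}\big[e_bH_1(x_b)+e_cH_2(x_c)\big]-C_{VR}\big[e_bH_2(x_b)+e_cH_1(x_c)\big]\\&+\varepsilon_P\big[e_bH_P(x_b)+e_cH_P(x_c)\big]+\varepsilon_T\big[e_cH_T(x_c)-e_bH_T(x_b)\big],\end{aligned}\tag{8}$$

where, with $G=3\ln x-2\eta J$,

$$\begin{aligned}H_1&=G+I_1+\rho I_2-I_3,\\ H_2&=G+3L_\mu+9-2xI_1-2\rho I_2-4\ln x,\\ H_P&=G+2+2xI_2-2\ln x-x\,(4+3L_\mu-6\ln x),\\ H_T&=12L_\mu+10+(16-24x)I_1-16\rho I_2 .\end{aligned}\tag{9}$$

For $x>\rho$, which holds for all three leptons,

$$\begin{aligned}I_1&=-\frac{\ln x}{1-x},\qquad I_2=\frac{\ln(x/\rho)}{x-\rho},\qquad I_3=\frac{x(1-\rho)I_2-(1-x)}{x-\rho},\\ J&=L\ln\frac{x(1-\rho)}{x-\rho}+{\rm Li}_2\!\left(-\frac{1-x}{x-\rho}\right)-{\rm Li}_2\!\left(-\rho\,\frac{1-x}{x-\rho}\right).\end{aligned}\tag{10}$$

The structure-dependent real emission gives

$$\begin{aligned}(1-\rho)^2\,Y={}&\tfrac12{\rm Re}\,C_0^*\big[(g_1+g_2-2g_T)\Phi_1+g_2\Phi_2\big]-\tfrac12{\rm Re}(g_2^*g_T)\,\Phi_1\\&+\big(|g_1|^2+|g_2|^2\big)\frac{\Phi_3}{36\rho}+|g_T|^2\frac{\Phi_4}{12},\end{aligned}\tag{11}$$

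where, with $n_i=e_i/x_i-1$,

$$g_1=n_cC_{VL}-n_bC_{VR},\qquad g_2=n_bC_{VL}-n_cC_{VR},\qquad g_T=4(n_c-n_b)\,\varepsilon_T,\tag{12}$$

$$\begin{aligned}\Phi_1&=1+4\rho-5\rho^2-2\rho(2+\rho)L,&\Phi_2&=2(1+2\rho)L-5+4\rho+\rho^2,\\ \Phi_3&=2-9\rho+18\rho^2-11\rho^3-6\rho^3L,&\Phi_4&=1-6\rho+3\rho^2+2\rho^3+6\rho^2L .\end{aligned}\tag{13}$$

If photons above an energy $E$ in the meson rest frame are vetoed, one subtracts the integral of the spectrum (26) above $z=2E/M$. As $E\to0$ this amounts to dropping $Y$ and replacing $S$ by

$$S_E=2(\eta L-2)\ln\frac{2E}{M}-2+\left(\eta-\tfrac32\right)L-2\eta\,{\rm Li}_2(1-\rho).\tag{14}$$

To derive these formulas we set $M=1$ and write $\hat a=a_\mu\gamma^\mu$. We work in Feynman gauge with a photon mass $\lambda$. The quarks have momenta $x_iP$, and the spin singlet is selected by $u_b\bar v_c\to\frac12(\hat P+1)\gamma_5$. The lepton and antineutrino have momenta $p$ and $q$, and $v_L=P_Lv(q)$. Up to an overall constant the tree amplitude is $mC_0U$, with $U=\bar u(p)v_L$.

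Consider first a photon exchanged between the lepton and a quark. For the $b$ quark the matrix $\Gamma$ in the quark current becomes $\Gamma Z^\alpha$, with $Z^\alpha=2xP^\alpha+\hat k\gamma^\alpha$. For the $\bar c$ it becomes $(Z^\alpha)^R\,\Gamma$, where $R$ reverses the order of the Dirac matrices. The quark trace is removed with the identities

$$\begin{aligned}{\rm Tr}[O\gamma^\mu P_L]\gamma_\mu P_L&=2O^RP_L,\qquad {\rm Tr}[O\gamma^\mu P_R]\gamma_\mu P_L=2OP_L &&(O\text{ odd}),\\ {\rm Tr}[O\sigma^{\mu\nu}P_L]\sigma_{\mu\nu}P_L&=4(O-O^R)P_L &&(O\text{ even}).\end{aligned}$$

The two diagrams are then

$$\delta\mathcal A_i=-ie^2e_i\int\frac{d^dk}{(2\pi)^d}\frac{\bar u\,(2p_\alpha+\gamma_\alpha\hat k)\,\mathcal W_i^\alpha(k)\,v_L}{(k^2-\lambda^2)(k^2+2x_iP\cdot k)(k^2+2p\cdot k)},\tag{15}$$

where

$$\begin{aligned}\mathcal W_b&=C_{VL}W_1-C_{VR}W_2+m\varepsilon_PW_P-m\varepsilon_TW_T,\\ \mathcal W_c&=C_{VL}W_2-C_{VR}W_1+m\varepsilon_PW_P+m\varepsilon_TW_T,\\ W_1^\alpha&=\hat P(Z^\alpha)^R,\quad W_2^\alpha=Z^\alpha\hat P,\quad W_P^\alpha=2xP^\alpha+k^\alpha,\quad W_T^\alpha=2[\hat k,\gamma^\alpha].\end{aligned}\tag{16}$$

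We combine the two fermion denominators with a parameter $y$ and put $K=yxP+(1-y)p$. Since $2P\cdot p=1+\rho$, the square of $K$ factorizes:

$$K^2=AB,\qquad A=yx+1-y,\qquad B=yx+(1-y)\rho .\tag{17}$$

Let $N_0,N_1,N_2$ be the terms of degree $0,1,2$ in the numerator of (15), evaluated at $k=K$. Let $N_g$ be the quadratic term with $k^\mu k^\nu\to g^{\mu\nu}$. Integration over $k$ and the second Feynman parameter gives

$$\frac{\alpha e_i}{4\pi}\int_0^1dy\left[-\frac{N_0}{2AB}\ln\frac{AB}{\lambda^2}+\frac{2N_1-N_2}{2AB}+\frac{N_g}{4}\left(\frac1\epsilon+1+L_\mu-\ln AB\right)\right].\tag{18}$$

The numerators follow from $\bar u\hat p=m\bar u$ and

$$\hat Kv_L=A\hat Pv_L=A\hat pv_L,\quad \bar u\hat K\hat pv_L=BU,\quad 2K\cdot P=A+B,\quad 2K\cdot p=\rho A+B .$$

Only $N_g$ multiplies a pole. It is reduced with Eq. (3) before the quark trace is taken. For the opposite ordering of the quark matrices, the Clifford algebra turns $16-4\epsilon$ into $4-8\epsilon$ and reverses the sign of $48-80\epsilon$. In units of $mU$ for $W_{1,2}$ and of $U$ for $W_{P,T}$, we find

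| | $N_0$ | $N_1$ | $N_2$ | $N_g$ |
|---|---|---|---|---|
| $W_1$ | $2x(1+\rho)$ | $2(\rho A+xB)$ | $2A(A+B)$ | $4-8\epsilon$ |
| $W_2$ | $2x(1+\rho)$ | $2(\rho A+xB)$ | $4AB$ | $16-4\epsilon$ |
| $W_P$ | $2x(1+\rho)$ | $\rho A+B+2xA$ | $AB$ | $4-2\epsilon$ |
| $W_T$ | $0$ | $4(B-\rho A)$ | $12AB$ | $48-80\epsilon$ |

The $y$ integrals of $1/A$, $1/B$ and $A/B$ are $I_1$, $I_2$ and $I_3$, and

$$\int_0^1dy\,\ln AB=xI_1+\rho I_2+\ln x-2 .$$

In the $N_0$ term we substitute $t=B/A$, for which $dy/(AB)=dt/[x(1-\rho)t]$ and $A=x(1-\rho)/[x-\rho+(1-x)t]$. This term equals

$$\eta\left(\tfrac12L^2+L\ln\lambda^2-2J\right),\qquad J=\int_\rho^1\frac{dt}{t}\ln A,\tag{19}$$

and the last integral gives $J$ of Eq. (10). After subtraction of the pole, the remaining terms of (18) are

$$\begin{aligned}W_1:&\quad L_\mu+I_1+\rho I_2-I_3,\\ W_2:&\quad 4L_\mu+9-2xI_1-2\rho I_2-4\ln x,\\ W_P:&\quad L_\mu+2+2xI_2-2\ln x,\\ W_T:&\quad H_T .\end{aligned}\tag{20}$$

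Next we add the self-energies and the photon exchanged between the quarks. The vector, scalar and tensor quark currents still have no matrix element, by parity and Lorentz invariance. For the axial and pseudoscalar currents we split each quark self-energy according to

$$Q_i^2=Q_bQ_c+e_i,\qquad Q_bQ_c=-e_be_c .$$

The $Q_bQ_c$ parts and the exchange diagram together reproduce the one-gluon correction, with $C_F\alpha_s\to Q_bQ_c\alpha$. Once the Coulomb singularity is absorbed into the wave function, the gluon multiplies the axial current by [6]

$$1+\frac{3C_F\alpha_s}{4\pi}\left[(x_b-x_c)\ln\frac{x_b}{x_c}-2\right].$$

The photon therefore gives $1+\alpha D/4\pi$.

This set of diagrams obeys the axial Ward identity, which fixes the pseudoscalar current. The quark masses in that identity are renormalized with $Q_bQ_c$ in place of $Q_i^2$. For unit charge the pole mass exceeds the $\overline{\rm MS}$ mass by the fraction $\alpha d_i/4\pi$, with $d_i=4+3L_\mu-6\ln x_i$. Returning to the masses in Eq. (5) thus adds $-(\alpha/4\pi)\,\varepsilon_P\sum_ie_ix_id_i$, which is the last term of $H_P$.

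The remaining quark self-energies and that of the lepton give

$$\frac{\alpha}{4\pi}C_0\sum_ie_i\left(-L_\mu-4-2\ln\lambda^2+3\ln x_i-\tfrac32L\right).\tag{21}$$

Collecting all terms, the two-body amplitude is

$$\mathcal A=mU\left\{C_0+\frac{\alpha}{4\pi}\big[(D+V)C_0+X\big]\right\},\qquad V=\tfrac12\eta L^2+(\eta L-2)\ln\lambda^2-\tfrac32L-4 .\tag{22}$$

The dependence on $\lambda$ is that of a point particle of unit charge, as factorization requires.

For a real photon with momentum $k$ and outgoing polarization $\epsilon$, define

$$z=2P\cdot k,\qquad s=2p\cdot k,\qquad s'=z-s,\qquad F=\hat\epsilon\hat k .$$

In units of $-e$, emission from quark $i$ gives $-e_i\,\bar u\,\epsilon\cdot\mathcal W_i(-k)\,v_L/(x_iz)$. Emission from the lepton is simplified with

$$\bar u(2p\cdot\epsilon+F)\hat Pv_L=\bar u\left[m(2p\cdot\epsilon+F)+s\hat\epsilon\right]v_L .$$

Using also $[F,\hat P]=z\hat\epsilon-2P\cdot\epsilon\,\hat k$, we obtain the gauge-invariant sum

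$$\mathcal A_\gamma=-e\,\bar u\left\{mC_0\left[\frac{2p\cdot\epsilon+F}{s}-\frac{2P\cdot\epsilon}{z}\right]+\frac{g_2\hat PF-g_1F\hat P-mg_TF}{z}\right\}v_L .\tag{23}$$

The sum over spins and the three-body phase space give

$$\frac{d\Gamma_\gamma}{\Gamma_0}=\frac{\alpha}{2\pi}\,\frac{T\,dz\,ds}{(1-\rho)^2z^2},\qquad \frac{\rho z}{1-z}\le s\le z,\qquad 0\le z\le1-\rho,\tag{24}$$

where, with $\Delta=s(1-z)-\rho z$,

$$\begin{aligned}T={}&|C_0|^2\frac{s'}{s}\left[z^2+2(1-\rho)(1-z)-2\rho(1-\rho)\frac zs\right]\\&+\frac{2s'}{s}\,{\rm Re}\,C_0^*\left[\Delta g_1+(z^2+\Delta)g_2-(s-\rho z)g_T\right]\\&+\frac{|g_1|^2s\Delta+|g_2|^2s'[\rho z+(1-z)s']}{\rho}+|g_T|^2ss'-2zs'\,{\rm Re}(g_2^*g_T).\end{aligned}\tag{25}$$

The coupling $g_1$ does not interfere with $g_2$ or $g_T$, because it produces the opposite photon helicity. Integration over $s$ yields the spectrum

$$\begin{aligned}\frac1{\Gamma_0}\frac{d\Gamma_\gamma}{dz}=\frac{\alpha}{2\pi(1-\rho)^2}\Big\{&|C_0|^2\phi_0+\tfrac12{\rm Re}\,C_0^*\big[(g_1+g_2)\phi_1+g_2\phi_2-2g_T\phi_5\big]\\&-\tfrac12{\rm Re}(g_2^*g_T)\phi_6+\big(|g_1|^2+|g_2|^2\big)\frac{\phi_3}{36\rho}+|g_T|^2\frac{\phi_4}{12}\Big\}.\end{aligned}\tag{26}$$

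With $\zeta=\rho/(1-z)$ and $\omega=\zeta-1-\ln\zeta$, the functions are

$$\begin{aligned}\phi_0&=z\omega-\frac{2(1-\rho)}{z}\big[(1+\rho-z)\ln\zeta+2(1-\rho-z)\big],\\ \phi_1&=2(1-z)(1-\zeta^2)+4\rho\ln\zeta,\qquad \phi_2=4z\omega,\\ \phi_3&=6z(1-z)(1-\zeta)^2(2+\zeta),\qquad \phi_4=2z(1-\zeta)^2(1+2\zeta),\\ \phi_5&=(1-\zeta)^2-2\rho\omega,\qquad \phi_6=2z(1-\zeta)^2 .\end{aligned}$$

Over $0<z<1-\rho$, the functions $\phi_1,\dots,\phi_4$ integrate to $\Phi_1,\dots,\Phi_4$, while $\phi_5$ and $\phi_6$ both integrate to $\Phi_1$. This gives $Y$.

The $|C_0|^2$ term is point-like bremsstrahlung [15], which we split at a small $z_0$. In units of $\alpha|C_0|^2/2\pi$, the standard eikonal integral below $z_0$ and the integral of $\phi_0$ above it are

$$\begin{aligned}z<z_0:&\quad 2(\eta L-2)\ln\frac{z_0}{\lambda}+2+\eta L-\tfrac12\eta L^2-2\eta\,{\rm Li}_2(1-\rho),\\ z>z_0:&\quad 2(\eta L-2)\ln\frac{1-\rho}{z_0}+6-\frac{2L}{1-\rho}-2\eta\,{\rm Li}_2(1-\rho)+\frac{\Phi_2}{4(1-\rho)^2}.\end{aligned}\tag{27}$$

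Adding the first line to $V$ cancels $\lambda$ and gives $S_E$. Adding both lines gives $S$, which completes the derivation of Eq. (6).

The result passes four independent checks.

(i) The electromagnetic running is [11]

$$\frac{d}{d\ln\mu}(C_{VL},C_{VR},C_{SR},C_{SL})=\frac{\alpha}{2\pi}\left(-2C_{VL},\,-C_{VR},\,\tfrac23C_{SR},\,\tfrac23C_{SL}+4C_T\right).$$

Together with the running of the quark masses, it cancels every $L_\mu$ in $X$.

(ii) As $\rho\to0$, the logarithms are $S\to-2L$, $H_1\to-L/x$, $H_P\to2L$ and $Y\to L\,{\rm Re}(C_0^*g_2)$. Their sum in the bracket of Eq. (6) is

$$-3L\,{\rm Re}\,C_0^*(C_{VL}-C_{VR}).$$

The quark masses cancel between virtual and real photons. What remains in the SM is the structure-independent term $-(3\alpha/\pi)\ln(M/m)$ required by the theorem of Marciano and Sirlin [16].

(iii) Let one quark carry all the charge and mass, and set $\lambda=\mu=M$. Then $V+H_1(1)=\frac12\eta L^2-\frac52L-3$. Replacing $16-4\epsilon$ by $16$ in Eq. (3) turns $-3$ into $-4$. This is the value of $2(c_1+c_2)$ in Eq. (2.15) of Ref. [5] for a neutral spectator, in the scheme used there.

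(iv) In the SM with $m\to0$, the $\Phi_3$ term gives the known radiative width [8],

$$\alpha G_F^2|V_{cb}|^2f^2M^3\,\frac{n_b^2+n_c^2}{288\pi^2}.$$

It remains to relate $f$ to its value in pure QCD. The Coulomb potential $\kappa/r$, with $\kappa=2\alpha/9$, changes the wave function at the origin. This change is the same for all leptons and operators, so it cancels in ratios. In a potential model with fixed quark masses and reduced mass $m_r$, it obeys

$$-\kappa m_r\langle r\rangle\le\frac{\delta f}{f}\le0,\tag{28}$$

provided $\varphi=-\psi'/\psi$ is nondecreasing for the ground state $\psi$. That condition holds whenever the Laplacian of the potential is nonnegative for $r>0$ [17], and hence for the Coulomb-plus-linear potential.

To prove Eq. (28), write the perturbed state as $\psi(1+h)$ with $\langle h\rangle=0$, and let $w=r^2\psi^2$. The first-order Schrödinger equation gives

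$$(wh')'=2m_r\kappa\left(\frac1r-\Big\langle\frac1r\Big\rangle\right)w,\qquad \big[w(m_r\kappa-h')\big]'=2m_r\kappa\left(\Big\langle\frac1r\Big\rangle-\varphi\right)w .$$

Both differentiated functions vanish at $r=0$ and $r=\infty$. Each right-hand side can change sign only from positive to negative, so $0\le h'\le m_r\kappa$. Equation (28) follows from $\delta f/f=h(0)=-\langle h(r)-h(0)\rangle$. For the representative values $m_r=1.2$ GeV and $\langle r\rangle=0.3$ fm, the width is lowered by at most $0.6\%$.

For numerical illustration we take $\mu=M=6.2745$ GeV, $x_c=\frac14$ and $\alpha=1/137$. The bracket in Eq. (6) can be written as

$$\begin{aligned}&{\rm Re}\,C_0^*\left(K_LC_{VL}-K_RC_{VR}+K_P\varepsilon_P+K_T\varepsilon_T\right)\\&\quad+R_1\left(|g_1|^2+|g_2|^2\right)+R_2|g_T|^2-R_3\,{\rm Re}(g_2^*g_T),\end{aligned}$$

with $n_c=\frac53$, $n_b=-\frac59$ and the following coefficients.

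| $\ell$ | $K_L$ | $K_R$ | $K_P$ | $K_T$ | $R_1$ | $R_2$ | $R_3$ |
|---|---|---|---|---|---|---|---|
| $\tau$ | $-0.40$ | $-5.54$ | $-3.66$ | $7.43$ | $0.565$ | $0.063$ | $0.264$ |
| $\mu$ | $-16.01$ | $-21.53$ | $-4.60$ | $7.54$ | $195.8$ | $0.083$ | $0.496$ |

In the SM the inclusive $\tau$ width is raised by $0.97\%$. The short-distance factor $1+(2\alpha/\pi)\ln(M_Z/M)$ alone would give $1.24\%$. Combining that factor with the point-meson correction [15,16] would give only $0.08\%$, so the meson structure accounts for most of the net effect. The tables of Ref. [10] correspond to $0.5\%$; we have not traced the origin of the difference.

With a tight veto, the SM ratio of the two channels is free of $f$ and $V_{cb}$:

$$\frac{\Gamma_\tau(E)}{\Gamma_\mu(E)}=\frac{\Gamma_{0,\tau}}{\Gamma_{0,\mu}}\left[1+\frac{\alpha}{2\pi}\left(4.8+10.42\ln\frac{M}{2E}\right)\right].\tag{29}$$

We now return to the two cases of Ref. [1]. A charged Higgs boson of Model II at large $\tan\beta$ gives the flavor-independent coupling

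$$\varepsilon_P=-\frac{M^2\tan^2\beta}{M_{H^\pm}^2}\,\frac{\bar m_b}{\bar m_b+\bar m_c},$$

and a $(V+A)$ quark current gives $C_{VR}=\xi$. For real couplings and $c_0=1-\xi+\varepsilon_P$, the inclusive widths are

$$\begin{aligned}\Gamma_\tau/\Gamma_{0,\tau}&=c_0^2+10^{-3}\left[c_0\,(7.7+6.4\,\xi-4.3\,\varepsilon_P)+2.0\,(1+1.2\,\xi+\xi^2)\right],\\ \Gamma_\mu/\Gamma_{0,\mu}&=c_0^2+10^{-3}\left[c_0\,(-10.4+25.0\,\xi-5.3\,\varepsilon_P)+702\,(1+1.2\,\xi+\xi^2)\right].\end{aligned}\tag{30}$$

The factors found in Ref. [1] are contained in the first term. The remaining terms distinguish $\xi$ from $\varepsilon_P$ and depend on the lepton mass. At $\varepsilon_P=-2$, $\xi=0$, where the lowest-order width equals that of the SM, the $\tau$ width is lower than the SM one by $2.4\%$.

The large last term for the muon is the radiative mode of Ref. [8]. Because of it, the inclusive ratio $\Gamma_\mu/\Gamma_\tau$ responds to lepton-universal new physics, while $f$, $V_{cb}$ and the $B_c$ production rate cancel. For $\xi=0.14$ the ratio rises by about $25\%$.

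A tensor coupling $C_T(M)$ added to the SM changes the inclusive $\tau$ width by

$$\delta\Gamma_\tau/\Gamma_{0,\tau}=0.036\,{\rm Re}\,C_T+0.072\,|C_T|^2 .\tag{31}$$

It multiplies the two-body muon amplitude by $1+0.56\,C_T$. Both effects are present at $\mu=M$, in addition to the logarithmic mixing of Refs. [11,12]. The constant in $H_T$ depends on the choice (3), and this dependence is compensated by that of $C_{SL}$.

We have not calculated terms of order $\alpha\alpha_s$, $\alpha v^2$ or $\alpha^2$. Photons with energies near the $B_c$ level splittings are among the neglected effects. By power counting they are suppressed by $v^2$, because $X$ and $Y$ are infrared finite. Lowering $x_c$ to $0.2$ changes the SM $\tau$ correction from $0.97\%$ to $1.22\%$. This suggests an uncertainty of about $0.3\%$ of the width, which is an estimate and not a bound. The radiative muon term is less certain, since its QCD corrections are sizable [9].

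In summary, Eqs. (6) and (26) extend the new-physics formula for leptonic $B_c$ decay to order $\alpha$, for all dimension-six couplings and any photon-energy cut. At leading order in NRQCD they contain no new hadronic parameter. They provide the electromagnetic corrections needed to interpret a percent-level measurement of $B_c\to\tau\bar\nu$, in the SM and beyond it.
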